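\documentclass[aps,prd,12pt,notitlepage,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Supersymmetric count of nodes for an arbitrary set of bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wronskian of any finite set $K$ of one-dimensional bound states vanishes only to triangular orders $m(m+1)/2$. If such a node is given the weight $\lceil m/2\rceil$, the total weight equals the number of integers $n\geqslant0$ with $\prod_{k\in K}(n-k)<0$. We prove this for locally integrable potentials, with no non-degeneracy assumption. We also prove Dur\'an's conjecture that the Krein--Adler condition makes the Wronskian nodeless for polynomials orthogonal with respect to any positive measure, and we count the nodes when one more index is added. The conjectured extension of the count to all sets and all measures turns out to be false.
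\end{abstract}

\maketitle

\section{Introduction\label{sec:Int}}

The oscillation theorem states that the $k$-th excited bound state $\Psi_k$ of a one-dimensional Hamiltonian has $k$ internal nodes. Its usual proof belongs to Sturm--Liouville theory~\cite{Weidmann}. A.\,Aynbund and V.\,Kiselev~\cite{AK} approach it by removing the ground state with the supersymmetry of M.\,Crum~\cite{Crum} and E.\,Witten~\cite{Witten}. Supersymmetry also allows one to remove any set of levels $K=\{k_1<\dots<k_\ell\}$. The role of the wave function then passes to the Wronskian $W_K=\Wr(\Psi_{k_1},\dots,\Psi_{k_\ell})$, whose nodes are the singularities of the partner potential. The role of the excitation number passes to
\begin{equation}\label{nu}
\nu(K)=\#\Big\{n\in\mathbb Z_{\geqslant0}:\ \prod_{k\in K}(n-k)<0\Big\}
=\sum_{i=1}^{\ell}(-1)^{\ell-i}(k_i-i+1).
\end{equation}
The two expressions agree because both vanish for $K=\emptyset$ and both obey
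\begin{equation}\label{nurec}
\nu(K\cup\{k\})=k-\ell-\nu(K),\qquad k>\max K .
\end{equation}
A set with $\nu(K)=0$ is called \emph{admissible}. Equivalently, each of its maximal blocks of consecutive integers has even length or contains $0$.

M.\,Krein~\cite{Krein} and V.\,Adler~\cite{Adler} showed that $W_K$ is nodeless exactly for admissible sets. Nodes of two-state Wronskians are counted in~\cite{GST}. The most general count known to us is due to M.\,Garc\'ia-Ferrero and D.\,G\'omez-Ullate~\cite{GG}: there are $\nu(K)$ simple nodes if the eigenfunctions are \emph{non-degenerate}. This means that two Wronskians never share a node when their index sets differ by adding or by replacing one element. They treat coinciding nodes for $\ell\leqslant3$ and at the centre of an even potential. The hypothesis fails already for a particle in a box. For the harmonic oscillator its version away from the origin is tied to Veselov's conjecture on simple zeros~\cite{FHV}, which is known only in special cases~\cite{DuranSeg,WZ}. Theorem~\ref{th:main} below removes the hypothesis for all $K$ and all locally integrable potentials.

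The weight that we give to a multiple node was found by P.\,Grinevich and S.\,Novikov~\cite{GN} as the number of negative squares that a pole contributes to an indefinite inner product. They related the total weight to spectral data for singular finite-gap and soliton potentials, by means of a completeness theorem. Our argument needs neither analyticity nor completeness.

The same question arises for polynomials orthogonal with respect to an arbitrary positive measure, which in general obey no differential equation of Schr\"odinger type. S.\,Karlin and G.\,Szeg\H{o}~\cite{KS} answered it when $K$ is a single block. A.\,Dur\'an~\cite{Duran} conjectured that every admissible set gives a nodeless Wronskian (see~\cite{DPV} for related conjectures). Conjecture~1.1 of~\cite{GG} further predicts $\nu(K)$ nodes for every $K$ and every non-degenerate system. We prove the first conjecture, establish the count $\nu(K)$ for all sets with one odd block not containing $0$, and disprove the second conjecture.

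Section~\ref{sec:Mach} collects the identities of supersymmetry. Section~\ref{sec:Local} describes a single node, and Section~\ref{sec:Count} adds the nodes up. Sections~\ref{sec:Ground} and~\ref{sec:Exc} treat orthogonal polynomials, first the nodeless case and then the excitations. Appendix~\ref{app:A} finds the signs of Wronskians near the borders, and Appendix~\ref{app:B} constructs non-degenerate weights.

\section{Machinery of higher-order supersymmetry\label{sec:Mach}}

Let $H=-d^2/dx^2+V$ act on a finite or infinite interval $(a,b)$, with $V$ real and locally integrable. We take $H$ self-adjoint and bounded below, with separated boundary conditions. Let $E_0<E_1<\dots$ be its levels below the essential spectrum, finite or infinite in number, and let $\Psi_k$ be real eigenfunctions. Besides the differential equation we use only two standard facts~\cite{Weidmann}:
\begin{itemize}
\item[(F1)] $\Psi_k$ has exactly $k$ zeros in $(a,b)$;
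\item[(F2)] $\Psi_j\Psi_k'-\Psi_j'\Psi_k$ tends to zero at $a$ and at $b$.
\end{itemize}

Higher derivatives of $\Psi_k$ need not exist, so for $f=\sum c_k\Psi_k$ we put
$$
f^{[2i]}=(-H)^if=\sum c_k(-E_k)^i\Psi_k,\qquad f^{[2i+1]}=\big(f^{[2i]}\big)' .
$$
These functions are locally absolutely continuous, and
\begin{equation}\label{quasi}
\big(f^{[2i+1]}\big)'=f^{[2i+2]}+Vf^{[2i]} .
\end{equation}
Define
$$
M_K(x)=\Big(\Psi_{k_s}^{[i]}(x)\Big)_{0\leqslant i<\ell,\ 1\leqslant s\leqslant\ell},
\qquad W_K=\det M_K,\qquad W_\emptyset=1 .
$$
For smooth $V$, Eq.~(\ref{quasi}) shows that $M_K$ differs from the usual Wronski matrix by a unitriangular factor. The determinant and the rank are therefore the usual ones.

For smooth $V$, Crum's theorem~\cite{Crum} says that wherever $W_K\ne0$ the function
$$
\Phi_n=A_K\Psi_n=\frac{\Wr(\Psi_{k_1},\dots,\Psi_{k_\ell},\Psi_n)}{W_K}
$$
solves the Schr\"odinger equation with energy $E_n$ and partner potential $V-2(\ln|W_K|)''$. The statement is local and holds for arbitrary solutions. The operator $A_K$ is a super-generator of order $\ell$, and formally $A_K^\dagger A_K=\prod_{k\in K}(H-E_k)$, see~\cite{AIS}. Thus $\nu(K)$ is the number of levels on which this formal square is negative.

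Take two levels $j<k$ above all levels of $K$, and abbreviate
$$
W=W_K,\qquad W_j=W_{K\cup\{j\}},\qquad W_k=W_{K\cup\{k\}},\qquad W_{jk}=W_{K\cup\{j,k\}} .
$$
Then
\begin{align}
W_jW_k'-W_j'W_k&=W\,W_{jk},\label{I}\\
W\,W_{jk}'-W'W_{jk}&=-(E_k-E_j)\,W_jW_k .\label{II}
\end{align}
For smooth $V$, Eq.~(\ref{I}) is Jacobi's identity, valid for Wronskians of any smooth functions. It gives $\Wr(\Phi_j,\Phi_k)=W_{jk}/W$. By the partner equation, the derivative of this ratio is $(E_j-E_k)\Phi_j\Phi_k$, which is Eq.~(\ref{II}).

For general $V$, differentiate $W_K$ row by row. The terms containing $V$ have repeated rows, so $W_K'$ is the determinant of $M_K$ with its last row replaced by $(\Psi_{k_s}^{[\ell]})$. Hence (\ref{I}) and (\ref{II}) are polynomial relations between the numbers $E_n$, $\Psi_n(x)$, $\Psi_n'(x)$, in which $V$ does not appear. They hold for solutions of the free equation with generic energies and initial data. Therefore they hold identically.

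Introduce
$$
h=\frac{W\,W_{jk}}{W_jW_k}.
$$
Away from the nodes of the four Wronskians, the two identities become
\begin{equation}\label{logs}
\Big(\ln\Big|\frac{W_k}{W_j}\Big|\Big)'=h,\qquad
\Big(\ln\Big|\frac{W_{jk}}{W}\Big|\Big)'=-\frac{E_k-E_j}{h}.
\end{equation}
We shall count nodes by following the sign of $h$ from $a$ to $b$.

\section{Single node of a Wronskian\label{sec:Local}}

For an integer $d$ put
$$
\tau(d)=\frac{d(d+1)}2,\qquad \kappa(d)=\big|\lceil d/2\rceil\big| .
$$
With $m=\max(d,-d-1)\geqslant0$ these numbers are $m(m+1)/2$ and $\lceil m/2\rceil$. Triangular orders are familiar for meromorphic potentials~\cite{DG}. The next lemma obtains them without smoothness.

\begin{lemma}\label{lem:local}
For every $K$ and $x_0\in(a,b)$ there is an integer $d_K=d_K(x_0)$ such that
\begin{equation}\label{order}
W_K(x_0+y)=y^{\tau(d_K)}\big(C+o(1)\big),\quad C\neq0,\qquad
\dim\ker M_K(x_0)=\kappa(d_K).
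\end{equation}
Adding one level to $K$ changes $d_K$ by $\pm1$.
\end{lemma}

\begin{proof}
Let $L_K$ be the span of $\Psi_k$, $k\in K$. The \emph{order} of a nonzero $f=\sum c_k\Psi_k\in L_K$ is the least $n$ with $f^{[n]}(x_0)\ne0$. It is less than $2\ell$. Otherwise the Vandermonde matrix of the energies would give $c_k\Psi_k(x_0)=c_k\Psi_k'(x_0)=0$ for all $k$, that is, $f=0$. By Gaussian elimination, the set $S_K$ of orders has exactly $\ell$ elements.

If $f$ has order $n\geqslant2$, then $Hf\in L_K$ has order $n-2$. Hence $S_K$ consists of the first $p$ even and the first $q$ odd non-negative integers, with $p+q=\ell$. Put $d_K=q-p$. Adding a level adds one element to $S_K$, so it changes $d_K$ by $\pm1$.

The dimension of $\ker M_K(x_0)$ is the number of orders that are at least $\ell$. Since $p-\lceil\ell/2\rceil=\lfloor\ell/2\rfloor-q$, this number is
$$
\max\big(p-\lceil\ell/2\rceil,0\big)+\max\big(q-\lfloor\ell/2\rfloor,0\big)
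=\big|q-\lfloor\ell/2\rfloor\big|=\kappa(d_K).
$$

Let $f$ have order $n$, with $f^{[n]}(x_0)=1$. We claim that
\begin{equation}\label{taylor}
f^{[i]}(x_0+y)=y^{n-i}\Big(\frac1{(n-i)!}+o(1)\Big)\qquad\text{for all }i\geqslant0,
\end{equation}
where $1/(n-i)!=0$ for $i>n$. For $i\geqslant n$ this follows from continuity. For $i<n$ we descend in $i$ by integration. At odd $i$, Eq.~(\ref{quasi}) brings the extra term $\int Vf^{[i-1]}$. Let $\omega(y)$ be the maximum of $|f^{[i]}|$ between $x_0$ and $x_0+y$. There $|f^{[i-1]}|\leqslant|y|\,\omega(y)$, so the extra term is $o(1)\,\omega(y)$. Thus $\omega\leqslant O(|y|^{n-i})+o(1)\,\omega$, and the extra term is $o(|y|^{n-i})$. This proves~(\ref{taylor}).

Choose a basis of $L_K$ with orders $n_1<\dots<n_\ell$, normalized as above. By~(\ref{taylor}), $W_K(x_0+y)$ is a nonzero constant times
$$
y^{\sum_s n_s-\binom\ell2}\Big(\det\Big[\frac1{(n_s-i)!}\Big]+o(1)\Big),\qquad
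\det\Big[\frac1{(n_s-i)!}\Big]=\frac{\prod_{r<s}(n_s-n_r)}{\prod_s n_s!}\ne0 .
$$
The exponent equals $p(p-1)+q^2-\binom{p+q}2=\tau(d_K)$.
\end{proof}

In particular, nodes cannot accumulate inside $(a,b)$. So $h$ has a definite sign on each side of any point $x_0$, and we can define its jump
$$
J(x_0)=\tfrac12\big[\sign h(x_0+0)-\sign h(x_0-0)\big],
$$
where $\sign h(x_0\pm0)$ are these one-sided signs. Let $d,d_j,d_k,d_{jk}$ be the integers of Lemma~\ref{lem:local} for $W,W_j,W_k,W_{jk}$ at $x_0$.

\begin{lemma}\label{lem:jump}
At every point of $(a,b)$,
\begin{equation}\label{jump}
J=\big[\kappa(d_k)-\kappa(d_j)\big]-\big[\kappa(d_{jk})-\kappa(d)\big].
\end{equation}
\end{lemma}

\begin{proof}
For any integer $e$ we have $\tau(e+2)-\tau(e)=2e+3\neq0$. The difference $\kappa(e+2)-\kappa(e)$ is $+1$ for $e\geqslant-1$ and $-1$ for $e\leqslant-2$. Hence
\begin{equation}\label{key}
\kappa(e')-\kappa(e)=\sign\big(\tau(e')-\tau(e)\big)\qquad\text{if }|e'-e|=2 .
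\end{equation}
Each of $d_j,d_k$ differs by $\pm1$ from both $d$ and $d_{jk}$. There are three cases.

(i) $d_j\ne d_k$. Then $|d_k-d_j|=2$, and $d=d_{jk}$ is the integer between them. By~(\ref{logs}), $|W_k/W_j|$ is monotone on each side of $x_0$. If $\tau(d_k)>\tau(d_j)$, it tends to $0$ at $x_0$. It therefore decreases on the left and increases on the right, so $J=1$. If $\tau(d_k)<\tau(d_j)$, it tends to infinity and $J=-1$. By~(\ref{key}), $J=\kappa(d_k)-\kappa(d_j)$.

(ii) $d_j=d_k$ and $d_{jk}\ne d$. Then $|d_{jk}-d|=2$. Apply the same reasoning to $|W_{jk}/W|$, whose logarithmic derivative has the sign of $-h$. It gives $-J=\kappa(d_{jk})-\kappa(d)$.

(iii) $d_j=d_k$ and $d_{jk}=d$. By~(\ref{order}), $h$ is asymptotic to a nonzero multiple of an even power of $x-x_0$. Hence $J=0$.
\end{proof}

\section{Counting the nodes of a Wronskian\label{sec:Count}}

\begin{theorem}\label{th:main}
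For any finite set $K$ of levels, $W_K$ has finitely many nodes in $(a,b)$. Each node $x$ has order $m_x(m_x+1)/2$ for some integer $m_x\geqslant1$, and
\begin{equation}\label{main}
\sum_{W_K(x)=0}\Big\lceil\frac{m_x}2\Big\rceil=\sum_{a<x<b}\dim\ker M_K(x)=\nu(K).
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:local} gives the orders and the first equality. Denote the sum by $\mathcal N(K)$. We prove $\mathcal N=\nu$ by induction on the number of levels. The empty set is trivial, and a single level is (F1).

Write a larger set as $K\cup\{j,k\}$, where $j<k$ are its two highest levels. Appendix~\ref{app:A} shows that, apart from the nodes, $h<0$ near $a$ and $h>0$ near $b$. So $J$ vanishes outside a compact interval, only finitely many jumps occur, and $\sum_xJ(x)=1$. By the induction hypothesis, $W$, $W_j$ and $W_k$ have finitely many nodes. By~(\ref{jump}), so does $W_{jk}$. Summing (\ref{jump}) over $x$ and using (\ref{nurec}), we get
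\begin{align*}
\mathcal N(K\cup\{j,k\})&=\nu(K)+\nu(K\cup\{k\})-\nu(K\cup\{j\})-1\\
&=\nu(K)+k-j-1=\nu(K\cup\{j,k\}).\qedhere
\end{align*}
\end{proof}

For simple and distinct nodes, the last recursion is the one used in~\cite{GG}, following~\cite{Adler}. Lemma~\ref{lem:jump} shows that it survives every possible collision of nodes once they are weighted.

As an example, take the box $(0,\pi)$ with $\Psi_k=\sin(k+1)x$ and $K=\{r-1,2r-1,\dots,\ell r-1\}$. Then $W_K$ is proportional to $(\sin rx)^{\ell(\ell+1)/2}$. It has $r-1$ nodes of weight $\lceil\ell/2\rceil$, and indeed $\nu(K)=(r-1)\lceil\ell/2\rceil$. For $r\geqslant2$ and $\ell\geqslant3$, neither the number of distinct nodes nor the number with multiplicity equals $\nu(K)$.

The Hermite, Laguerre and Jacobi polynomials become solutions satisfying (F1) and (F2) after the Liouville change of variable and multiplication by a positive function. These operations preserve the orders of the nodes of a Wronskian. Hence the weighted number of nodes on the interval of orthogonality is $\nu(K)$ for the Hermite polynomials, and for the Laguerre and Jacobi polynomials with \emph{all} parameters greater than $-1$. The corresponding counts in~\cite{GG} are conditional in the first case and hold for almost all parameters in the other two.

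\section{Ground state for an arbitrary measure\label{sec:Ground}}

Let $\mu$ be a positive measure on $\mathbb R$ with finite moments and infinite support. Its monic orthogonal polynomials obey
\begin{equation}\label{rec}
zP_k=P_{k+1}+\beta_kP_k+\alpha_kP_{k-1},\qquad \alpha_k>0,\quad P_0=1,\quad P_{-1}=0 .
\end{equation}
Their zeros are simple, and $P_k$, $P_{k+1}$ have no common zero. Equation~(\ref{rec}) is a Schr\"odinger equation on a half-infinite lattice with sites $k$ and energy $z$. Put
$$
\Omega_K(z)=\Wr(P_{k_1},\dots,P_{k_\ell}).
$$
This polynomial has degree $\sum k_i-\binom\ell2$ and leading coefficient $\prod_{i<j}(k_j-k_i)>0$. Identity~(\ref{I}) remains true, but (\ref{II}) is lost, so a different argument is needed.

\begin{theorem}[Dur\'an's conjecture]\label{th:Duran}
A finite set $K\subset\mathbb Z_{\geqslant0}$ is admissible if and only if $\Omega_K>0$ on $\mathbb R$ for every such measure $\mu$.
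\end{theorem}

We turn a node of $\Omega_K$ into a solution of the lattice heat equation that is polynomial in time, and show that it loses more sign changes than its degree permits. Following sign changes from $t=-\infty$ to $t=+\infty$ is an idea of Sturm, see~\cite{BH}. Their decrease under tridiagonal flows is also known~\cite{Smillie}. We derive the quantitative form that we need.

\begin{proof}
If $K$ is not admissible, the Hermite polynomials give a real node by Theorem~\ref{th:main}. Let $K\ne\emptyset$ be admissible, and suppose that $\Omega_K(z_0)=0$ for a real $z_0$.

\emph{Step 1: the flow.} The rows of the Wronski matrix at $z_0$ are dependent. So there is a real functional
$$
\Lambda f=\sum_{i=0}^rc_if^{(i)}(z_0),\qquad c_r\ne0,\qquad r\leqslant\ell-1,
$$
with $\Lambda P_k=0$ for $k\in K$. The set $K$ contains $0$ or two consecutive integers, so $r\geqslant1$. Define
$$
U_k(t)=\Lambda\big(e^{t(z-z_0)}P_k\big)
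=c_rP_k(z_0)\,t^r+\big[c_{r-1}P_k(z_0)+rc_rP_k'(z_0)\big]t^{r-1}+\dots
$$
This is a nonzero polynomial. Its degree is $r$ if $P_k(z_0)\ne0$, and $r-1$ otherwise. We have $U_k(0)=0$ for $k\in K$, and by~(\ref{rec})
\begin{equation}\label{flow}
\dot U_k=(TU)_k\equiv U_{k+1}+(\beta_k-z_0)U_k+\alpha_kU_{k-1},\qquad U_{-1}=0 .
\end{equation}

For each fixed $t$, infinitely many $U_k(t)$ are nonzero. Otherwise $g=\sum_kU_k(t)P_k/\|P_k\|^2$ would be a polynomial with
$$
\Lambda\big(e^{t(z-z_0)}f\big)=\int fg\,d\mu\qquad\text{for all polynomials }f .
$$
The choice $f=(z-z_0)^{2r+2}g$ gives $g=0$, and then $f=(z-z_0)^r$ gives $c_r=0$, which is false.

Fix $N>\max K$ with $U_N(0)\ne0$. Let $s(t)$ be the number of sign changes in $U_0(t),\dots,U_N(t)$. It is defined and locally constant outside a finite set of times.

\emph{Step 2: the loss at one instant.} Fix $t_0$. For the link $(k,k+1)$ put $\delta_k=1$ if $U_kU_{k+1}$ passes from negative to positive at $t_0$, put $\delta_k=-1$ for the opposite passage, and put $\delta_k=0$ otherwise. The loss of sign changes is
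$$
D(t_0)=s(t_0-0)-s(t_0+0)=\delta_0+\dots+\delta_{N-1}.
$$
Call a site $e$ of the infinite lattice \emph{occupied} if $U_e(t_0)\ne0$. Let $\rho_k$ be the distance from $k$ to the nearest occupied site. The $n$-th derivative of $U$ is $T^nU$. The entry $(T^n)_{ke}$ vanishes for $n<|k-e|$ and is positive for $n=|k-e|$. Therefore
\begin{equation}\label{spread}
U_k(t)=(t-t_0)^{\rho_k}\Big(\sum_{e:\,|e-k|=\rho_k}\gamma_{ke}U_e(t_0)+o(1)\Big),\qquad\gamma_{ke}>0 .
\end{equation}
If $k$ and $k+1$ have the same unique nearest occupied site, then $U_kU_{k+1}$ is asymptotic to a positive multiple of an odd power of $t-t_0$. Such a link has $\delta_k=1$. A link between two occupied sites has $\delta_k=0$.

By Step 1, the unoccupied sites form finite runs. Consider the links that touch a maximal run of length $L$.
\begin{itemize}
\item If the run contains $0$, there are $L$ such links, each with $\delta=1$.
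\item If it does not contain $0$ and $L$ is even, there are $L+1$ links. At the middle link both factors have order exactly $L/2$, so $\delta=0$. The other $L$ links have $\delta=1$.
\item If it does not contain $0$ and $L$ is odd, let $c$ be its central site. The $L-1$ links not touching $c$ have $\delta=1$. If $U(t_0)$ has the same sign at the two occupied sites bounding the run, then (\ref{spread}) gives $\delta_{c-1}=\delta_c=1$. If the signs are opposite, then $U_{c-1}U_{c+1}<0$ on both sides of $t_0$. Exactly one of the two central links then carries a sign change on each side, so $\delta_{c-1}+\delta_c=0$.
\end{itemize}
A negative $\delta$ is thus always cancelled by its neighbour, unless the sum is cut at a central site $c=N$. Hence
\begin{equation}\label{loss}
D(t_0)\geqslant0\ \text{ if }U_N(t_0)\ne0,\qquad D(t_0)\geqslant-1\ \text{ if }U_N(t_0)=0 .
\end{equation}

At $t_0=0$ the site $N$ is occupied, and each block of $K$ lies in one run to the left of $N$. A run containing $0$ contributes its length. Any other run contributes at least $2\lfloor L/2\rfloor$, and by admissibility it contains an even number of elements of $K$. So every run contributes at least the number of elements of $K$ in it, and $D(0)\geqslant\ell$. Adding the losses at all instants and using (\ref{loss}), we obtain
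\begin{equation}\label{total}
\ell\leqslant s(-\infty)-s(+\infty)+\deg U_N .
\end{equation}

\emph{Step 3: large times.} If $P_k(z_0)\ne0$, then for large $|t|$ the sign of $U_k$ is that of $P_k(z_0)$, up to the common factor $\sign(c_rt^r)$. If $P_k(z_0)=0$, then $k>0$ and $P_{k-1}(z_0)P_{k+1}(z_0)<0$ by~(\ref{rec}). The two links at such a site carry exactly one sign change for all large $|t|$.

Hence, if $P_N(z_0)\neq0$, we have $s(-\infty)=s(+\infty)$ and $\deg U_N=r$. If $P_N(z_0)=0$, only the last link can make a difference, so $s(-\infty)-s(+\infty)\leqslant1$, while $\deg U_N=r-1$. In both cases (\ref{total}) gives $\ell\leqslant r$. This contradicts $r\leqslant\ell-1$.

So $\Omega_K$ has no real node. It is positive because its leading coefficient is positive.
\end{proof}

\section{Counting the nodes for an arbitrary measure\label{sec:Exc}}

With the nodeless case in hand, the excitations follow by induction.

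\begin{theorem}\label{th:exc}
Let $K$ be admissible, and let $n_0<n_1<\dots$ be the non-negative integers outside $K$. For every measure $\mu$, the polynomial $Q_i=\Omega_{K\cup\{n_i\}}$ has exactly $i=\nu(K\cup\{n_i\})$ real nodes. They are simple, and they strictly interlace with the real nodes of $Q_{i+1}$.
\end{theorem}

\begin{proof}
The product $\prod_{k\in K}(n-k)$ is positive at all $n_i$. By~(\ref{nu}), $\nu(K\cup\{n_i\})=i$, and each set $K\cup\{n_i,n_{i+1}\}$ is admissible. Theorem~\ref{th:Duran} shows that $Q_0$ is nodeless. Together with Jacobi's identity it also gives
$$
Q_iQ_{i+1}'-Q_i'Q_{i+1}=\pm\,\Omega_K\,\Omega_{K\cup\{n_i,n_{i+1}\}}\ne0\quad\text{on }\mathbb R .
$$
So the real nodes of $Q_i$ and $Q_{i+1}$ are simple and distinct.

Suppose that $Q_i$ has $i$ real nodes. They divide the line into $i+1$ intervals, on each of which $Q_{i+1}/Q_i$ is strictly monotone. Its modulus tends to infinity at both ends of each interval. At $\pm\infty$ this holds because $\deg Q_{i+1}>\deg Q_i$. Hence each interval contains exactly one node of $Q_{i+1}$.
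\end{proof}

A set with exactly one odd block not containing $0$ becomes admissible when the last element of that block is removed. Theorems~\ref{th:Duran} and~\ref{th:exc} therefore give the count $\nu$ for all sets with at most one such block, with any number of even blocks. The theorem of Karlin and Szeg\H{o} is the case of a single block. With two odd blocks the count can fail.

\begin{proposition}\label{prop:ex}
There is a positive continuous weight on $[-2,12]$ whose orthogonal polynomials are non-degenerate and for which $\Omega_{\{1,3\}}$ has three simple nodes in $(-2,12)$. Since $\nu(\{1,3\})=1$, Conjecture~1.1 of~\cite{GG} is false.
\end{proposition}

\begin{proof}
The three-point measure $4\delta_{-2}+4\delta_{-1}+\delta_{12}$ has mean zero. For it $P_1=z$ and $P_3=(z+2)(z+1)(z-12)$, so
$$
\Omega_{\{1,3\}}=zP_3'-P_3=2z^3-9z^2+24 .
$$
At $z=-2,0,3,4$ this cubic takes the values $-28,24,-3,8$.

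The $3\times3$ Hankel matrix of this measure is positive definite, so $P_1$ and $P_3$ depend continuously on the moments of order at most $5$. These moments can be approximated by those of positive continuous weights on $[-2,12]$. The four signs therefore persist on a nonempty open set of positive weights in $C[-2,12]$. By Appendix~\ref{app:B}, this set contains a non-degenerate weight.
\end{proof}

\section{Conclusion}

The oscillation theorem extends from one bound state to any finite set of them, with no assumption on the smoothness of the potential or on coincidences of nodes. Each node is counted with the corank of the Wronski matrix, and the total is the number of levels on which $\prod_{k\in K}(H-E_k)$ is negative. For polynomials orthogonal with respect to an arbitrary measure, the Krein--Adler criterion and the count for the excitations above an admissible set remain true, while the count for general sets does not.

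We have not decided whether the nonzero nodes of Hermite Wronskians are simple, which is Veselov's conjecture. Nor have we found the possible numbers of nodes for an arbitrary measure when there are several odd blocks.

\appendix

\section{Signs near the borders\label{app:A}}

By (F1) there is $c>a$ such that none of the finitely many states entering $h$ vanishes in $(a,c)$. The function $h$ does not depend on their normalization, so we take them positive there. Let $u_1,\dots,u_\ell$ be any of them, with energies $e_1<\dots<e_\ell$. We show by induction on $\ell$ that
\begin{equation}\label{slater}
(-1)^{\binom\ell2}\det[u_i(x_s)]>0\qquad\text{for }a<x_1<\dots<x_\ell<c .
\end{equation}
The case $\ell=1$ is clear. Divide the $s$-th column by $u_1(x_s)$ and subtract neighbouring columns. This gives
$$
\det[u_i(x_s)]=\prod_{s=1}^\ell u_1(x_s)\int_{x_s<y_s<x_{s+1}}
\det\Big[\Big(\frac{u_i}{u_1}\Big)'(y_s)\Big]_{i\geqslant2}\,d^{\ell-1}y .
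$$
By the Schr\"odinger equation and (F2),
$$
\Big(\frac{u_i}{u_1}\Big)'(y)=-\frac{e_i-e_1}{u_1(y)^2}\int_a^yu_1u_i\,dx .
$$
Subtracting neighbouring columns once more, with $y_0=a$, we find
$$
\det\Big[\int_a^{y_s}u_1u_i\,dx\Big]_{i\geqslant2}
=\int_{y_{s-1}<\xi_s<y_s}\ \prod_{s=1}^{\ell-1}u_1(\xi_s)\,\det[u_i(\xi_s)]_{i\geqslant2}\,d^{\ell-1}\xi .
$$
The total sign is $(-1)^{\ell-1}(-1)^{\binom{\ell-1}2}$, which proves~(\ref{slater}).

Let $w=\det[u_s^{[i]}]$ be the Wronskian of these states, and let $w(x_0)\neq0$ at some $x_0\in(a,c)$. Their span has a basis $f_0,\dots,f_{\ell-1}$ with $f_n^{[i]}(x_0)=\delta_{in}$ for $i<\ell$. Using (\ref{taylor}) for this basis, and $\det[s^n/n!]=1$ for $0\leqslant n<\ell$, $1\leqslant s\leqslant\ell$, we get
$$
\det[u_i(x_0+s\varepsilon)]=\varepsilon^{\binom\ell2}\big(w(x_0)+o(1)\big),\qquad\varepsilon\to+0 .
$$
So $w(x_0)$ has the sign $(-1)^{\binom\ell2}$.

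Now let $\ell=|K|$. In $(a,c)$, away from the nodes, $W_jW_k>0$, and $W\,W_{jk}$ has the sign $(-1)^{\binom\ell2+\binom{\ell+2}2}=-1$. Thus $h<0$ near $a$. The reflection $x\to-x$ preserves the moduli of the Wronskians, so by~(\ref{logs}) it reverses the sign of $h$. Hence $h>0$ near $b$.

\section{Non-degenerate weights\label{app:B}}

We show that non-degenerate weights are dense among the positive continuous weights on a compact interval $I$.

The coefficients of $\Omega_K$ are rational functions of finitely many moments $\mu_i=\int z^id\mu$, and its leading coefficient is constant. We first prove that for generic moments all complex zeros of $\Omega_K$ are simple. It is enough to show that the discriminant does not vanish identically. We use induction on $\sum_{k\in K}k$.

If $K=\{0,\dots,\ell-1\}$, then $\Omega_K$ is a nonzero constant. Otherwise let $\{n,\dots,N\}$, with $n\geqslant1$, be the highest block of $K$. Without changing $\Omega_K$, replace $P_k$ for $n\leqslant k\leqslant N$ by
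$$
R_k=z^k-\sum_{i<n}\frac{\langle z^k,P_i\rangle}{\|P_i\|^2}\,P_i .
$$
The moment $t=\mu_{N+n-1}$ now enters only through the term $-tP_{n-1}/\|P_{n-1}\|^2$ of $R_N$. Hence
$$
\Omega_K=f+tg,\qquad g=\pm\frac{\Omega_{K'}}{\|P_{n-1}\|^2},\qquad K'=(K\setminus\{N\})\cup\{n-1\},
$$
where $f$ and $g$ depend only on lower moments and $\deg g<\deg f$. By induction we can choose these moments so that $g$ has only simple zeros. A multiple zero of $f+tg$ is one of the finitely many zeros of $fg'-f'g$. Each such point is a multiple zero for at most one $t$, since $g$ and $g'$ do not vanish together. So only finitely many $t$ give a multiple zero, and the induction is complete.

The map from $C(I)$ to any finite list of moments is linear, continuous and onto, hence open. For each $K$, the positive weights for which $\Omega_K$ has only simple zeros therefore form an open dense subset of all positive weights. By Baire's theorem, a dense set of positive weights has this property for all $K$ at once.

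Any such weight is non-degenerate. As in Lemma~\ref{lem:local}, the order of a zero of $\Omega_K$ is $\sum n_s-\binom\ell2$, where $n_s$ are the orders of vanishing that occur in the span of $P_k$, $k\in K$. At a simple zero these orders are $\{0,\dots,\ell-2,\ell\}$. At a simple zero of $\Omega_{K\cup\{j\}}$ they are $\{0,\dots,\ell-1,\ell+1\}$. The first set is not contained in the second, so the two Wronskians share no zero. Finally, by Jacobi's identity, a common zero of $\Omega_{K\cup\{j\}}$ and $\Omega_{K\cup\{k\}}$ would also be a zero of $\Omega_K$ or of $\Omega_{K\cup\{j,k\}}$. This has just been excluded.

\end{document}
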